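\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathrm{E}}

\title{The hard-core threshold of induced-$K_{1,k}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\geq 4$, and let $G$ have maximum degree $d$ and no induced $K_{1,k}$.
Liu and Ning (2026) found the sharp bound on the largest Laplacian eigenvalue
of such a graph, a quantity that is used to control its independent sets. We
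locate the phase transition of the independent sets themselves. We prove that
the independence polynomial of $G$ has no zeros near $[0,\lambda]$ whenever
\[
\lambda<\frac{(k-1)(k-2)^{k-2}}{(k-3)^{k-1}\,d}.
\]
In this range the hard-core model has strong spatial mixing and admits
efficient counting and sampling. The bound is exact for zeros and for spatial
mixing whenever $k-1$ divides $d$, and the case $k=d+1$ gives the theorems of
Weitz and of Peters and Regts. When common neighbors are discounted from the
degree, we obtain a threshold that is also exact for approximate counting,
unless $\mathrm{NP}=\mathrm{RP}$. The proof applies Erd\H{o}s's majorization
argument for Tur\'an's theorem to ratios of partition functions.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, with no loops or multiple edges. The open and
closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$, and $\alpha(T)$ is
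the independence number of the subgraph induced by a vertex set $T$. The
independence polynomial
\[
Z_G(\lambda)=\sum_{I\text{ independent}}\lambda^{|I|}
\]
enumerates the faces of the independence complex of $G$. For $\lambda>0$, the
\emph{hard-core model} at activity $\lambda$ chooses an independent set $I$
with probability $\lambda^{|I|}/Z_G(\lambda)$. For $r\geq3$, put
\[
\lambda_c(r):=\frac{(r-1)^{r-1}}{(r-2)^r}.
\]
Among all graphs of maximum degree $d$, the phase transition occurs at
$\lambda_c(d)\sim \e/d$. Below this value, correlations decay exponentially,
$Z_G(\lambda)$ can be approximated in polynomial time \cite{Weitz}, and the
zeros of $Z_G$ stay away from $[0,\lambda]$ \cite{PetersRegts}. Above it,
approximation is NP-hard \cite{GSV,Sly,SlySun}. The reason is that a random
independent set in a bipartite graph may then favor one of the two sides.

Let $\cF(k,d)$ be the class of graphs of maximum degree at most $d$ with no
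induced $K_{1,k}$. Aharoni, Alon, and Berger \cite{AAB} asked how large the
largest Laplacian eigenvalue $\mu(G)$, a measure of closeness to
bipartiteness, can be in this class. Liu and Ning \cite{LiuNing} obtained the
sharp bound $\mu(G)\leq(2-2/k)(d+1)$. The interest of $\mu(G)$ lies in what it
says about independent sets. It bounds the homological connectivity of the
independence complex \cite{ABM}. For a $d$-regular graph on $n$ vertices, it
also gives efficient sampling of independent sets of any size up to $n/\mu(G)$
\cite{AlevLau}, and of the hard-core model for $\lambda<1/(\mu(G)-d-1)$
\cite{CCYZ}. For regular graphs in $\cF(k,d)$, the last result therefore covers
\[
\lambda<\frac{k}{(k-2)(d+1)}.
\]
When $k\geq4$, this is less than $\lambda_c(d)$. Thus even the sharp eigenvalue
bound does not show that forbidding a star delays the phase transition.

Two special cases are understood. Claw-free graphs have real-rooted
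independence polynomials \cite{ChudnovskySeymour}, so there is no transition
when $k\leq3$. For line graphs of hypergraphs of rank $r$ and maximum degree
$t+1$, Song, Yin, and Zhao \cite{SYZ} showed that correlations decay up to the
threshold $\lambda_c(r)/t$. There each neighborhood is covered by $r$ cliques,
which is far from true in a general induced $K_{1,r+1}$-free graph. As far as
we know, the threshold of $\cF(k,d)$ has not been determined for any
$d\geq k\geq4$.

Our main result determines it for every $k\geq4$. A class of graphs is
\emph{zero-free up to $\lambda$} if some open set
$\Omega\subseteq\mathbb{C}$ containing $[0,\lambda]$ has no zero of $Z_G$ for
any $G$ in the class. The class has \emph{strong spatial mixing} at $\lambda$
if there are $C>0$ and $0<\theta<1$ such that
\[
\big|\Pr(v\in I\mid\sigma)-\Pr(v\in I\mid\sigma')\big|\leq C\theta^{\ell}
\]
for every graph in the class, every vertex $v$, and all feasible
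specifications $\sigma,\sigma'$ of $I$ on a common vertex set that differ only
at distance at least $\ell$ from $v$.

\begin{theorem}\label{thm:main}
Let $k\geq4$ and $d\geq1$ be integers, and put
\[
\lambda^*:=\frac{k-1}{d}\,\lambda_c(k-1).
\]
\begin{enumerate}
\item[$(1)$] If $0<\lambda<\lambda^*$, then $\cF(k,d)$ is zero-free up to
$\lambda$, it has strong spatial mixing at $\lambda$, and $Z_G(\lambda)$ has a
deterministic fully polynomial-time approximation scheme \textup{(FPTAS)} on
this class.
\item[$(2)$] If $k-1$ divides $d$ and $\lambda>\lambda^*$, then both
zero-freeness and strong spatial mixing fail.
\end{enumerate}
\end{theorem}

Since the classes increase with $d$, the threshold is
$(1+O(1/d))\lambda^*$ for each fixed $k$, with no divisibility assumption. For
$k=4$ we have $\lambda^*=12/d$, whereas the eigenvalue method gives about
$2/d$ and the general theorem about $\e/d$. Taking $k=d+1$ recovers the
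threshold of \cite{PetersRegts,Weitz}, and taking $k=r+1$ and $d=rt$ recovers
that of \cite{SYZ}.

The same proof gives an exact computational threshold in terms of the
\emph{branching number}
\[
b(G):=\max\big\{|N(w)\setminus N[v]|:\ v\text{ and }w\text{ are adjacent}\big\},
\]
which we take to be $0$ for an edgeless graph. It equals $d-1$ for a
triangle-free graph of maximum degree $d$, and it is smaller when every edge
lies in a triangle. Let $\cF(k,d,b)$ consist of the graphs $G\in\cF(k,d)$ with
$b(G)\leq b$.

\begin{theorem}\label{thm:branching}
Let $k\geq4$ and $b,d\geq1$ be integers, and put
\[
\lambda^*:=\frac{k-2}{b}\,\lambda_c(k-1).
\]
\begin{enumerate}
\item[$(1)$] If $0<\lambda<\lambda^*$, then the conclusions of
Theorem~\ref{thm:main}\,$(1)$ hold for $\cF(k,d,b)$.
\item[$(2)$] Let $b=(k-2)t$ and $d\geq kt-1$ for an integer $t$. If
$\lambda>\lambda^*$, then $Z_G(\lambda)$ has no fully polynomial-time
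randomized approximation scheme \textup{(FPRAS)} on $\cF(k,d,b)$, unless
$\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{theorem}

A graph with $b(G)\leq b$ has no induced $K_{1,b+2}$. Taking $k=b+2$ therefore
strengthens the theorems of \cite{PetersRegts,Weitz} for arbitrary graphs.

\begin{corollary}\label{cor:general}
Let $b\geq2$ and $0<\lambda<\lambda_c(b+1)$. For every $d$, the conclusions of
Theorem~\ref{thm:main}\,$(1)$ hold for the class of all graphs of maximum
degree at most $d$ and branching number at most $b$.
\end{corollary}

Section~\ref{sec:main} proves the first parts of both theorems. We split a
neighborhood as in Erd\H{o}s's proof of Tur\'an's theorem \cite{Erdos}, but
choose the splitting vertex by a combination of its degree and a partition
function. An entropy inequality then shows that a disjoint union of equal
cliques is the worst case. Potential functions for the hard-core recursion
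(see, e.g., \cite{SSSY}) and the passage from real to complex activities
\cite{PetersRegts,ShaoSun} are established ideas; the new step is
Lemma~\ref{lem:majorization}. Section~\ref{sec:applications} contains
applications, and Section~\ref{sec:sharpness} proves the second parts of the
theorems.

\section{Proof of the main theorems}
\label{sec:main}

In this section we fix $k\geq4$ and $\gamma\in\{0,1\}$, and we write
\[
s:=k-2,\qquad \Lambda:=(s+\gamma)\,\lambda_c(s+1).
\]
The choice $\gamma=1$ will give Theorem~\ref{thm:main}, and $\gamma=0$ will
give Theorem~\ref{thm:branching}. Note that
\begin{equation}\label{eq:critical}
s\,\lambda_c(s+1)=\Big(\frac{s}{s-1}\Big)^{s+1},
\end{equation}
so $\Lambda>1$. The exact value of the threshold is used only in the following
inequality.

\begin{lemma}\label{lem:scalar}
There is a constant $c=c(k,\gamma)>0$ such that, for all $0<p<1$ and $t>0$,
\[
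(1+p)\log(1-p)+p\log\frac{t}{p}+p-\frac{(1+\gamma p)t}{\Lambda}\leq c\,(1-sp).
\]
\end{lemma}

\begin{proof}
Apply $\log\xi\leq\xi-1$ with $\xi=(1+\gamma p)t/(p\Lambda)$. It shows that the
left-hand side is at most
\[
g(p):=(1+p)\log(1-p)+p\log\frac{\Lambda}{1+\gamma p}.
\]
On $[0,1)$ we have
\[
g''(p)=-\frac{3-p}{(1-p)^2}-\frac{\gamma(2+\gamma p)}{(1+\gamma p)^2}<0.
\]
Also $g(0)=0$, and \eqref{eq:critical} gives
\[
g(1/s)=\frac{s+1}{s}\log\frac{s-1}{s}+\frac1s\log\big(s\,\lambda_c(s+1)\big)=0.
\]
By strict concavity, $c:=-g'(1/s)/s$ is positive. The graph of $g$ lies below
its tangent at $1/s$, and this tangent is $c(1-sp)$.
\end{proof}

We now allow each vertex its own activity. Let $G=(V,E)$ have no induced
$K_{1,k}$, let $\lambda_v>0$ for $v\in V$, and for $U\subseteq V$ put
\[
\lambda(U):=\sum_{v\in U}\lambda_v,\qquad
Z(U):=\sum_{\substack{I\subseteq U\\ I\text{ independent}}}\ \prod_{v\in I}\lambda_v.
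\]
We assume that, for some $0<\delta<1$,
\begin{equation}\label{eq:hypothesis}
\lambda\big(N(w)\setminus N[v]\big)+\gamma\,\lambda\big(N[w]\cap N(v)\big)
\leq(1-\delta)\Lambda
\quad\text{for all adjacent }v,w.
\end{equation}

Call a pair $(O,T)$ of vertex sets \emph{admissible} if there is a vertex $v$,
called a \emph{center} of the pair, with $T\subseteq N(v)$ and
$O\cap N[v]=\emptyset$. For an admissible pair, define
\[
h(O,T):=\log\frac{Z(O\cup T)}{Z(O)},\qquad
\Phi(O,T):=h(O,T)+\frac{\lambda(T)}{\Lambda}+c\,\alpha(T),
\]
with $c$ from Lemma~\ref{lem:scalar}. Adding a vertex $w$ to a set multiplies
$Z$ by a factor between $1$ and $1+\lambda_w$. Hence $h(O,T)$ is increasing in
$T$, and $0\leq h(O,T)\leq\lambda(T)$.

Admissible pairs satisfy a recursion. Let $(O,T)$ be admissible with center
$v$, and let $u\in T$. List $N[u]\cap T$ as $w_1,\dots,w_m$ in any order, and
set
\begin{equation}\label{eq:sets}
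\begin{aligned}
B&:=T\setminus N[u], &\qquad T_i&:=\big(B\cup\{w_1,\dots,w_{i-1}\}\big)\setminus N(w_i),\\
S_i&:=O\cap N(w_i), & O_i&:=(O\setminus S_i)\cup T_i.
\end{aligned}
\end{equation}
The pairs $(O,B)$ and $(O,T_i)$ are admissible with center $v$. The pair
$(O_i,S_i)$ is admissible with center $w_i$, and $O_i\cup S_i=O\cup T_i$.
Adding $w_1,\dots,w_m$ to $O\cup B$ one at a time gives
\begin{equation}\label{eq:recursion}
Z(O\cup T)=Z(O\cup B)+\sum_{i=1}^m\lambda_{w_i}Z(O_i).
\end{equation}
We denote the relative sizes of the terms by
\begin{equation}\label{eq:weights}
p_i:=\frac{\lambda_{w_i}Z(O_i)}{Z(O\cup T)},\qquad
p:=\sum_{i=1}^m p_i\in(0,1).
\end{equation}
For a suitable choice of $u$, the potential $\Phi$ decreases on average under
this recursion, whatever the structure of $G[T]$.

\begin{lemma}\label{lem:majorization}
Assume \eqref{eq:hypothesis}, and let $(O,T)$ be admissible with
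$T\neq\emptyset$. Then there is a vertex $u\in T$ for which
\[
(1-p)\,\Phi(O,B)+\sum_{i=1}^m p_i\big(\Phi(O,T_i)+\Phi(O_i,S_i)\big)
\leq\Phi(O,T)-\delta p.
\]
\end{lemma}

\begin{proof}
Let $v$ be a center of $(O,T)$. Abbreviate $h(O,T')$ to $h(T')$ for
$T'\subseteq T$, and put $t_w:=\lambda(N[w]\cap T)$. Let $u$ be a vertex
$w\in T$ that maximizes
\[
2h(T\setminus N[w])-\frac{(1+\gamma)\,t_w}{\Lambda},
\]
and write $t:=t_u=\sum_i\lambda_{w_i}$. Since $T_i\subseteq T\setminus N[w_i]$
and $h$ is increasing, we have
\begin{equation}\label{eq:choice}
2h(T_i)-\frac{(1+\gamma)\,t_{w_i}}{\Lambda}
\leq 2h(B)-\frac{(1+\gamma)\,t}{\Lambda}
\qquad(1\leq i\leq m).
\end{equation}

We estimate the three parts of $\Phi$ in turn. By \eqref{eq:recursion},
\eqref{eq:weights}, and $O_i\cup S_i=O\cup T_i$,
\begin{equation}\label{eq:h-part}
h(B)=h(T)+\log(1-p),\qquad
h(O_i,S_i)=h(T_i)-h(T)+\log\frac{\lambda_{w_i}}{p_i}.
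\end{equation}
Next, $S_i\subseteq N(w_i)\setminus N[v]$ and
$t_{w_i}\leq\lambda(N[w_i]\cap N(v))$. Together with \eqref{eq:hypothesis},
this gives the last of the relations
\begin{equation}\label{eq:weight-part}
\lambda(B)=\lambda(T)-t,\qquad
\lambda(T_i)\leq\lambda(T)-t_{w_i},\qquad
\lambda(S_i)\leq(1-\delta)\Lambda-\gamma t_{w_i}.
\end{equation}
Finally, an independent subset of $B$ remains independent when $u$ is added,
and one of $T_i$ remains independent when $w_i$ is added. An independent
subset of $S_i$ together with $v$ is an independent subset of $N(w_i)$, and so
has at most $k-1$ vertices. Therefore
\begin{equation}\label{eq:alpha-part}
\alpha(B)\leq\alpha(T)-1,\qquad \alpha(T_i)\leq\alpha(T)-1,\qquad
\alpha(S_i)\leq s.
\end{equation}

From \eqref{eq:h-part}--\eqref{eq:alpha-part} we obtain
\begin{equation}\label{eq:first-branch}
\Phi(O,B)\leq\Phi(O,T)+\log(1-p)-\frac{t}{\Lambda}-c
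\end{equation}
and
\begin{align*}
\Phi(O,T_i)+\Phi(O_i,S_i)
&\leq 2h(T_i)-\frac{(1+\gamma)t_{w_i}}{\Lambda}-h(T)+\log\frac{\lambda_{w_i}}{p_i}\\
&\qquad+\frac{\lambda(T)}{\Lambda}+1-\delta+c\big(\alpha(T)+s-1\big).
\end{align*}
By \eqref{eq:choice} and the first identity in \eqref{eq:h-part}, the
right-hand side is at most
\begin{equation}\label{eq:other-branches}
\Phi(O,T)+2\log(1-p)+\log\frac{\lambda_{w_i}}{p_i}
-\frac{(1+\gamma)t}{\Lambda}+1-\delta+c(s-1).
\end{equation}
Concavity of the logarithm gives
$\sum_i p_i\log(\lambda_{w_i}/p_i)\leq p\log(t/p)$. We now average
\eqref{eq:first-branch} and \eqref{eq:other-branches} with the weights
$1-p,p_1,\dots,p_m$. The left-hand side in the lemma is at most
\[
\Phi(O,T)-\delta p+\bigg[(1+p)\log(1-p)+p\log\frac tp+p
-\frac{(1+\gamma p)t}{\Lambda}-c(1-sp)\bigg],
\]
and the bracket is nonpositive by Lemma~\ref{lem:scalar}.
\end{proof}

The gain $\delta p$ is enough to absorb a small complex perturbation of the
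activities. In the next statement, probabilities refer to the distribution in
which $I$ has probability proportional to $\prod_{v\in I}\lambda_v$.

\begin{proposition}\label{prop:complex}
Let $G$ have no induced $K_{1,k}$. Suppose that \eqref{eq:hypothesis} holds
and that $\lambda(N(v))\leq K$ for every $v$. Put
\[
M:=2K+c(k-1)+1,\qquad \varepsilon:=\frac{\delta^2}{192M^2}.
\]
\begin{enumerate}
\item[$(1)$] If $x_v\in\mathbb{C}$ and $|x_v|\leq\varepsilon$ for all $v$, then
the independence polynomial of $G$ with activities $\lambda_v\e^{x_v}$ is
nonzero.
\item[$(2)$] For every vertex $v$,
\[
\sum_{w\neq v}\big|\Pr(w\in I\mid v\in I)-\Pr(w\in I\mid v\notin I)\big|
\leq\frac{2M}{\delta}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Every admissible pair satisfies $0\leq\Phi(O,T)\leq M$. Put
$\beta:=\delta/(96M^2)$, so that $\varepsilon=\delta\beta/2$ and
$\varepsilon\leq\beta M\leq1/96$. Let $\widetilde Z(U)$ be $Z(U)$ evaluated at
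the activities $\lambda_v\e^{x_v}$, and let $\rho(U):=\widetilde Z(U)/Z(U)$. We
prove two assertions by induction on $j$.
\begin{enumerate}
\item[(a)] If $|U|\leq j$, then $\widetilde Z(U)\neq0$.
\item[(b)] If $(O,T)$ is admissible and $|O\cup T|\leq j$, then
$\rho(O\cup T)=\rho(O)\,\e^{y(O,T)}$ for a complex number $y(O,T)$ with
$|y(O,T)|\leq\beta\,\Phi(O,T)$.
\end{enumerate}
Both are trivial for $j=0$. Assume that they hold for $j-1$.

For (a), let $|U|=j$ and $v\in U$, and take $O=U\setminus N[v]$ and
$T=U\cap N(v)$. Then
$\widetilde Z(U)=\widetilde Z(O\cup T)+\lambda_v\e^{x_v}\widetilde Z(O)$, so
\begin{equation}\label{eq:ratio}
\frac{\widetilde Z(U)}{\widetilde Z(U\setminus\{v\})}=1+\zeta,
\qquad \zeta:=\lambda_v\,\e^{x_v-h(O,T)-y(O,T)}.
\end{equation}
As $|x_v-y(O,T)|\leq1/48$ and $h(O,T)\geq0$, we have
$\operatorname{Re}\zeta>0$ and $|\zeta|\leq2\lambda_v$. This proves (a).

For (b), we may take $y(O,T)=0$ if $T=\emptyset$. Otherwise choose $u$ by
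Lemma~\ref{lem:majorization}. The pairs $(O,B)$, $(O,T_i)$ and $(O_i,S_i)$ each
involve fewer vertices than $(O,T)$, so we may define
\[
y_0:=y(O,B),\qquad y_i:=x_{w_i}+y(O,T_i)-y(O_i,S_i)\quad(1\leq i\leq m).
\]
The polynomial identity \eqref{eq:recursion} also holds at the complex
activities. Using $O_i\cup S_i=O\cup T_i$, we can write it as
\[
\frac{\rho(O\cup T)}{\rho(O)}=(1-p)\e^{y_0}+\sum_{i=1}^m p_i\e^{y_i}
=\e^{y_0}(1+W),\qquad W:=\sum_{i=1}^m p_i\big(\e^{y_i-y_0}-1\big).
\]
Put $\tau:=4\beta M\leq1/24$. Then
$|y_i-y_0|\leq\varepsilon+3\beta M\leq\tau$. For $|z|\leq1/2$ we have
$|\e^z-1-z|\leq|z|^2$ and $|\log(1+z)-z|\leq|z|^2$. It follows that
$|W|\leq p(\tau+\tau^2)$ and
\[
\bigg|\log(1+W)-\sum_{i=1}^m p_i(y_i-y_0)\bigg|
\leq p\tau^2+|W|^2\leq3p\tau^2=\frac{\delta\beta p}{2}.
\]
Set $y(O,T):=y_0+\log(1+W)$. The induction hypothesis and
Lemma~\ref{lem:majorization} give
\begin{align*}
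|y(O,T)|&\leq(1-p)|y_0|+\sum_{i=1}^m p_i|y_i|+\frac{\delta\beta p}{2}\\
&\leq\beta\big(\Phi(O,T)-\delta p\big)+\varepsilon p+\frac{\delta\beta p}{2}
=\beta\,\Phi(O,T).
\end{align*}
The induction is complete, and (1) is assertion (a) for $U=V$.

For (2), take $O=V\setminus N[v]$ and $T=N(v)$. For $w\neq v$, direct
differentiation gives
\[
\frac{\partial h(O,T)}{\partial\log\lambda_w}
=\Pr(w\in I\mid v\notin I)-\Pr(w\in I\mid v\in I).
\]
Let $\sigma_w\in\{-1,1\}$ be the sign of this number, and put $x_w=\sigma_w z$
and $x_v=0$. Then $y(O,T)$ is the principal logarithm of
$\rho(O\cup T)/\rho(O)$. It is holomorphic in $|z|<\varepsilon$ and has modulus
at most $\beta M$ there. Its derivative at $z=0$ is the sum in (2), which by
Cauchy's estimate is at most $\beta M/\varepsilon=2M/\delta$.
\end{proof}

We use three known facts to finish. If $G$ has maximum degree at most $d$,
then $Z_G(z)\neq0$ for $|z|<1/(\e(d+1))$; see \cite{ScottSokal}. Suppose next
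that a class of bounded-degree graphs is closed under taking induced subgraphs
and is zero-free up to $\lambda$. Then it has strong spatial mixing at
$\lambda$, by a theorem of Regts \cite{Regts}. Moreover, $Z_G(\lambda)$ has an
FPTAS on the class, by the interpolation algorithm of Barvinok \cite{Barvinok}
and of Patel and Regts \cite{PatelRegts}.

\begin{proof}[Proof of Theorems~\ref{thm:main}\,$(1)$ and~\ref{thm:branching}\,$(1)$]
Put $\delta:=1-\lambda/\lambda^*$ and $K:=\lambda d$, and consider any
activities $0<\lambda_v\leq\lambda$. Adjacent vertices $v,w$ satisfy
\[
|N(w)\setminus N[v]|+|N[w]\cap N(v)|=|N(w)|.
\]
For $G\in\cF(k,d)$ and $\gamma=1$, the left-hand side of \eqref{eq:hypothesis}
is therefore at most $\lambda d=(1-\delta)\Lambda$. For $G\in\cF(k,d,b)$ and
$\gamma=0$, it is at most $\lambda b=(1-\delta)\Lambda$. In both cases
Proposition~\ref{prop:complex} applies, with $\varepsilon$ independent of $G$.
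Hence $Z_G$ has no zero in
\[
\Omega:=\big\{\nu\e^x:\ 0<\nu\leq\lambda,\ |x|<\varepsilon\big\}
\cup\Big\{z:\ |z|<\frac1{\e(d+1)}\Big\}.
\]
This set is open and contains $[0,\lambda]$. Both classes are closed under
taking induced subgraphs, so the other conclusions follow from the facts
quoted above.
\end{proof}

\section{Applications to Glauber dynamics and independence complexes}
\label{sec:applications}

We return to the two algorithmic problems for which the introduction quoted
bounds in terms of $\mu(G)$.

The \emph{Glauber dynamics} for the hard-core model repeatedly picks a
uniformly random vertex and resamples its state conditionally on all the
others. Proposition~\ref{prop:complex}\,(2) bounds the absolute row sums of the
influence matrix, and hence its eigenvalues; this is spectral independence in
the sense of \cite{ALO}. Suppose that these row sums are at most $C$ for every
induced subgraph of $G$ and all activities in $(0,\lambda]$, and let
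$0<\theta<1$. Chen, Feng, Yin, and Zhang \cite{CFYZ} proved that the spectral
gap of the dynamics at $\lambda$ is then at least $a(C,\theta)>0$ times the
smallest gap at $\theta\lambda$, where the minimum is over all ways of fixing
the states of some vertices.

\begin{corollary}\label{cor:glauber}
For $k\geq4$ and $0<\delta<1$ there is a constant $a=a(k,\delta)>0$ with the
following property. If $G\in\cF(k,d)$ has $n$ vertices and
\[
0<\lambda\leq(1-\delta)\,\frac{k-1}{d}\,\lambda_c(k-1),
\]
then the Glauber dynamics has spectral gap at least $a/n$. In particular, the
bound does not depend on $d$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:complex} with $\gamma=1$ and $K=\Lambda$. The
constant $C=2M/\delta$ depends only on $k$ and $\delta$, and it is valid for
all induced subgraphs and all smaller activities. Take $\theta=1/(2\Lambda)$,
so that $\theta\lambda d\leq1/2$. At activity $\theta\lambda$, with any
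vertices fixed, the standard path coupling contracts the expected Hamming
distance by the factor $1-(1-\theta\lambda d)/n$. The gap there is thus at
least $1/(2n)$, and the quoted theorem applies.
\end{proof}

Let $i_j(G)$ be the number of independent sets of size $j$, that is, of
$(j-1)$-dimensional faces of the independence complex. The next deduction
follows the method of Davies and Perkins \cite{DaviesPerkins} and of Jain,
Perkins, Sah, and Sawhney \cite{JPSS}.

\begin{corollary}\label{cor:faces}
Fix a class as in Theorem~\ref{thm:main} or Theorem~\ref{thm:branching}, and
fix $0<\lambda<\lambda^*$. There is an FPRAS for $i_j(G)$, for $n$-vertex
graphs $G$ in the class and
\[
1\leq j\leq\frac{\lambda n}{1+\lambda(d+1)}.
\]
\end{corollary}

\begin{proof}
Implied constants may depend on the class and on $\lambda$. At activity $\nu$
we have $\Pr(v\in I)=\nu\Pr(I\cap N[v]=\emptyset)$. Summing over $v$ and using
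a union bound gives
\[
\frac{\nu n}{1+\nu(d+1)}\leq\E|I|\leq\nu n.
\]
By continuity, some $\nu\in(0,\lambda]$ has $\E|I|=j$, and then
$\nu n=\Theta(j)$. At this activity, let $\sigma^2$ be the variance of $|I|$
and let $\varphi(\theta):=\E\,\e^{\ii\theta(|I|-j)}$.

By \eqref{eq:ratio}, for $|x|<\varepsilon$ the number $Z_G(\nu\e^x)$ is a
product of $n$ factors $1+\zeta$ with $\operatorname{Re}\zeta>0$ and
$|\zeta|\leq2\nu$. It therefore has a holomorphic logarithm of modulus at most
$2\nu n$. Cauchy's estimates give $\sigma^2=O(j)$ and
\[
\varphi(\theta)=\exp\big(-\sigma^2\theta^2/2+O(j|\theta|^3)\big)
\qquad(|\theta|\leq\varepsilon/2).
\]

Now choose $\Omega(n)$ vertices $w$ at pairwise distances at least $4$, and
condition on $I$ outside their closed neighborhoods. The variables
$|I\cap N[w]|$ become independent. Each equals $0$ with probability
$\Omega(1)$ and $1$ with probability $\Omega(\nu)$, so its characteristic
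function has modulus at most $1-\Omega(\nu\theta^2)$ on $[-\pi,\pi]$. Hence
$|\varphi(\theta)|\leq\e^{-\Omega(j\theta^2)}$ on this interval, which also
shows that $\sigma^2=\Theta(j)$. Splitting the integral below at
$|\theta|=j^{-2/5}$, we obtain
\[
\Pr(|I|=j)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\theta)\,\mathrm{d}\theta
=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma}=\Omega(n^{-1/2})
\]
as $j\to\infty$, uniformly in $G$.

For bounded $j$ we count by enumeration. Otherwise, note that
$\frac{\mathrm{d}}{\mathrm{d}\nu}\log Z_G(\nu)\leq n$. Rounding $\nu$ up to a
multiple of $\lambda/n$ therefore reduces $\Pr(|I|=j)$ by at most a constant
factor. At each of the $n$ such multiples in $(0,\lambda]$ we have an FPTAS,
and hence an approximate sampler by self-reducibility. By sampling, we find a
multiple $\nu'$ at which $\Pr(|I|=j)=\Omega(n^{-1/2})$ and estimate this
probability. The identity $i_j(G)=\Pr(|I|=j)\,Z_G(\nu')/(\nu')^j$ completes
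the algorithm.
\end{proof}

For induced $K_{1,4}$-free graphs and large $d$, Corollary~\ref{cor:faces}
reaches sets of size $(12/13-o(1))n/d$. The spectral bound $n/\mu(G)$ gives
the coefficient $2/3$, and the general theorem of \cite{DaviesPerkins} gives
$\e/(1+\e)$.

The gain is also large in familiar examples of small degree. Every finite
induced subgraph of the triangular lattice lies in $\cF(4,6,3)$. By
Theorem~\ref{thm:branching}, the hard-hexagon model has strong spatial mixing
for $\lambda<8/3$. The maximum degree gives $\lambda_c(6)<0.763$, and the
connective constant gives $0.961$ \cite{SSSY}.

\section{Clique trees, clique extensions and sharpness}
\label{sec:sharpness}

We keep the notation $s=k-2$. Both constructions below appear in the study of
hypergraph matchings \cite{SYZ}. For bipartite base graphs, the second is also
the extremal construction for the Laplacian eigenvalue \cite{AAB,LiuNing}.

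\begin{proof}[Proof of Theorem~\ref{thm:main}\,$(2)$]
Write $d=(s+1)t$, so that $t\lambda>\lambda_c(s+1)$. We define rooted graphs
$H_j$, starting from a single vertex $H_0$. To form $H_{j+1}$, join a new root
to all vertices of $s$ disjoint copies of $K_t$, and identify each of these
$st$ vertices with the root of its own copy of $H_j$. Every neighborhood in
$H_j$ is a union of at most $s+1$ cliques of order $t$. Thus $H_j\in\cF(k,d)$.

Let $R_j$ be the ratio of the probabilities that the root of $H_j$ is occupied
and unoccupied. Then $R_0=\lambda$ and $R_{j+1}=\lambda(1+tR_j)^{-s}$. The
numbers $a_j:=tR_j$ therefore satisfy
\[
a_{j+1}=f(a_j),\qquad f(a):=\frac{t\lambda}{(1+a)^s}.
\]
The unique positive fixed point $a^*$ of $f$ satisfies
\[
a^*(1+a^*)^s=t\lambda>\frac1{s-1}\Big(1+\frac1{s-1}\Big)^s.
\]
Hence $a^*>1/(s-1)$ and $|f'(a^*)|=sa^*/(1+a^*)>1$. An orbit can converge to
this repelling fixed point only by reaching it. Since $f$ is injective and
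$a_0=t\lambda\neq a^*$, the sequence $(R_j)$ does not converge.

For $i>j$, condition on the vertices of $H_i$ at distance $j+1$ from the root.
Leaving them all unoccupied gives the root marginal of $H_j$, while averaging
over their states gives that of $H_i$. Strong spatial mixing would make these
two marginals differ by at most $C\theta^{j+1}$, and $(R_j)$ would converge.
So strong spatial mixing fails. By the theorem of Regts quoted in
Section~\ref{sec:main}, the class is not zero-free up to $\lambda$.
\end{proof}

For a graph $F$, the clique extension $F[K_t]$ has a clique $V_x$ of order $t$
for each vertex $x$ of $F$, with $V_x$ completely joined to $V_y$ when $xy$ is
an edge of $F$.

\begin{proposition}\label{prop:extension}
If $F$ has maximum degree at most $k-1$, then
\[
F[K_t]\in\cF\big(k,\,kt-1,\,(k-2)t\big)
\qquad\text{and}\qquad
Z_{F[K_t]}(\lambda)=Z_F(t\lambda).
\]
\end{proposition}

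\begin{proof}
Let $w\in V_x$. Its degree is at most $(t-1)+(k-1)t$. Its neighborhood is
covered by the cliques $V_x\cup V_y$ with $y\in N_F(x)$, or by $V_x$ if $x$ is
isolated, so $w$ is not the center of an induced $K_{1,k}$. Let $v$ be a
neighbor of $w$. If $v\in V_x$, then $N(w)\setminus N[v]$ is empty. If
$v\in V_y$ with $y\neq x$, then this set lies in the at most $k-2$ cliques
$V_z$ with $z\in N_F(x)\setminus\{y\}$. Finally, each independent set of size
$j$ in $F$ corresponds to exactly $t^j$ independent sets of size $j$ in
$F[K_t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branching}\,$(2)$]
Sly and Sun \cite{SlySun} proved that, for $r\geq3$ and $\nu>\lambda_c(r)$,
there is no FPRAS for $Z_F(\nu)$ on $r$-regular graphs unless
$\mathrm{NP}=\mathrm{RP}$. Here $t\lambda>\lambda_c(k-1)$. By
Proposition~\ref{prop:extension}, an FPRAS for $Z_G(\lambda)$ on $\cF(k,d,b)$
would give one for $Z_F(t\lambda)$ on $(k-1)$-regular graphs.
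\end{proof}

One question remains open. In terms of $k$ and $d$ alone,
Theorem~\ref{thm:main} locates the threshold for zeros and for spatial mixing,
but it does not determine the threshold for approximate counting exactly. For
$d\geq k-1$, Theorems~\ref{thm:main} and~\ref{thm:branching} place the latter
between
\[
\frac{k-1}{d}\,\lambda_c(k-1)
\qquad\text{and}\qquad
\frac{\lambda_c(k-1)}{\lfloor(d+1)/k\rfloor},
\]
and the ratio of these bounds tends to $k/(k-1)$ as $d\to\infty$. We expect
the upper bound to be the truth when $k$ divides $d+1$. By
Theorem~\ref{thm:main}\,(2), a proof for all such $d$ would need an algorithm
that works where strong spatial mixing fails.

\section*{Declaration on the use of AI}

The arguments and the text of this paper were produced by an AI system. They
have not been independently refereed.

\begin{thebibliography}{99}

\bibitem{AAB}
R. Aharoni, N. Alon, E. Berger,
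Eigenvalues of $K_{1,k}$-free graphs and the connectivity of their independence complexes,
\emph{J. Graph Theory} \textbf{83} (2016), 384--391.

\bibitem{ABM}
R. Aharoni, E. Berger, R. Meshulam,
Eigenvalues and homology of flag complexes and vector representations of graphs,
\emph{Geom. Funct. Anal.} \textbf{15} (2005), 555--566.

\bibitem{AlevLau}
V. L. Alev, L. C. Lau,
Improved analysis of higher order random walks and applications,
in \emph{Proc. 52nd ACM STOC}, 2020.

\bibitem{ALO}
N. Anari, K. Liu, S. Oveis Gharan,
Spectral independence in high-dimensional expanders and applications to the hardcore model,
in \emph{Proc. 61st IEEE FOCS}, 2020.

\bibitem{Barvinok}
A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions},
Springer, Cham, 2016.

\bibitem{CCYZ}
X. Chen, Z. Chen, Y. Yin, X. Zhang,
Rapid mixing on random regular graphs beyond uniqueness,
arXiv:2504.03406, 2025.

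\bibitem{CFYZ}
X. Chen, W. Feng, Y. Yin, X. Zhang,
Rapid mixing of Glauber dynamics via spectral independence for all degrees,
in \emph{Proc. 62nd IEEE FOCS}, 2021.

\bibitem{ChudnovskySeymour}
M. Chudnovsky, P. Seymour,
The roots of the independence polynomial of a clawfree graph,
\emph{J. Combin. Theory Ser. B} \textbf{97} (2007), 350--357.

\bibitem{DaviesPerkins}
E. Davies, W. Perkins,
Approximately counting independent sets of a given size in bounded-degree graphs,
\emph{SIAM J. Comput.} \textbf{52} (2023), 618--640.

\bibitem{Erdos}
P. Erd\H{o}s,
On the graph theorem of Tur\'an (in Hungarian),
\emph{Mat. Lapok} \textbf{21} (1970), 249--251.

\bibitem{GSV}
A. Galanis, D. \v{S}tefankovi\v{c}, E. Vigoda,
Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models,
\emph{Combin. Probab. Comput.} \textbf{25} (2016), 500--559.

\bibitem{JPSS}
V. Jain, W. Perkins, A. Sah, M. Sawhney,
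Approximate counting and sampling via local central limit theorems,
in \emph{Proc. 54th ACM STOC}, 2022.

\bibitem{LiuNing}
L. Liu, B. Ning,
The largest Laplacian eigenvalue of induced-$K_{1,r}$-free graphs,
arXiv:2607.09390, 2026.

\bibitem{PatelRegts}
V. Patel, G. Regts,
Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials,
\emph{SIAM J. Comput.} \textbf{46} (2017), 1893--1919.

\bibitem{PetersRegts}
H. Peters, G. Regts,
On a conjecture of Sokal concerning roots of the independence polynomial,
\emph{Michigan Math. J.} \textbf{68} (2019), 33--55.

\bibitem{Regts}
G. Regts,
Absence of zeros implies strong spatial mixing,
\emph{Probab. Theory Related Fields} \textbf{186} (2023), 621--641.

\bibitem{ScottSokal}
A. D. Scott, A. D. Sokal,
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma,
\emph{J. Stat. Phys.} \textbf{118} (2005), 1151--1261.

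\bibitem{ShaoSun}
S. Shao, Y. Sun,
Contraction: a unified perspective of correlation decay and zero-freeness of 2-spin systems,
\emph{J. Stat. Phys.} \textbf{185} (2021), Paper No. 12.

\bibitem{SSSY}
A. Sinclair, P. Srivastava, D. \v{S}tefankovi\v{c}, Y. Yin,
Spatial mixing and the connective constant: optimal bounds,
\emph{Probab. Theory Related Fields} \textbf{168} (2017), 153--197.

\bibitem{Sly}
A. Sly,
Computational transition at the uniqueness threshold,
in \emph{Proc. 51st IEEE FOCS}, 2010.

\bibitem{SlySun}
A. Sly, N. Sun,
Counting in two-spin models on $d$-regular graphs,
\emph{Ann. Probab.} \textbf{42} (2014), 2383--2416.

\bibitem{SYZ}
R. Song, Y. Yin, J. Zhao,
Counting hypergraph matchings up to uniqueness threshold,
\emph{Inform. and Comput.} \textbf{266} (2019), 75--96.

\bibitem{Weitz}
D. Weitz,
Counting independent sets up to the tree threshold,
in \emph{Proc. 38th ACM STOC}, 2006.

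\end{thebibliography}
\end{document}
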